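\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\medbreak\noindent{\em Proof of #1. }}{\hfill\qed\medbreak}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\LP{\mathrm{LP}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Spanning Walks with Prescribed Ends\\ and Shallow Duals of Asymmetric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anari and Oveis Gharan \cite{AO15a} extended the Kadison--Singer theorem to strongly Rayleigh measures in order to bound the integrality gap of the Held--Karp relaxation of the Asymmetric Traveling Salesman Problem. That gap is now known to be a constant smaller than $15$, and it is conjectured to be $2$.

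We show that, for arbitrary arc costs, the gap of an instance is at most $d+1$, where $d$ is the depth of the laminar family supporting an optimal dual solution. The guarantee holds set by set: a single tour enters every set of depth $j$ at most $j+1$ times. Moreover, the cost exceeds twice the LP value by at most the sum of the diameters of the dual sets. The main step is a rounding theorem for spanning walks with prescribed ends, which we prove by a topological argument. It also bounds the gap by $3$ for any number of salesmen between two terminals when costs are on vertices. We do not settle the conjecture, and for deep laminar families we do not improve the known constant.
\end{abstract}

\section{Introduction}
Let $D=(V,A)$ be a digraph with costs $c:A\to\R_+$. A \emph{tour} is a closed walk that visits every vertex, and the Asymmetric Traveling Salesman Problem (ATSP) asks for a cheapest one. Write $\delta^-(S)$ and $\delta^+(S)$ for the arcs entering and leaving a set $S\subseteq V$. The Held--Karp relaxation is
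\begin{equation}\label{eq:hk}
\begin{aligned}
\min\quad & \textstyle\sum_{e\in A} c(e)\,x(e)\\
\text{s.t.}\quad & x(\delta^-(v))=x(\delta^+(v)) && \forall v\in V,\\
& x(\delta^-(S))\ge 1 && \forall\, \emptyset\ne S\subsetneq V,\\
& x\ge 0 .
\end{aligned}
\end{equation}
We denote its value by $\LP$. Charikar, Goemans and Karloff \cite{CGK06} constructed instances in which the optimal tour costs arbitrarily close to $2\cdot\LP$, and no worse instances are known. Svensson, Tarnawski and V\'egh \cite{STV20} proved the first constant upper bound. After improvements by Traub and Vygen \cite{TV22} and by Vygen \cite{Vyg26}, it stands as follows.

\begin{theorem}[\cite{Vyg26}]\label{thm:vygen}
The integrality gap of \eqref{eq:hk} is less than $15$.
\end{theorem}

These proofs start from an optimal dual solution with laminar support. We use the same starting point, and we measure how far a tour must exceed $2\cdot\LP$ in terms of the nesting of the dual sets.

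Fix a feasible $x$. A set $\emptyset\neq S\subsetneq V$ is \emph{tight} if $x(\delta^-(S))=1$. A family $\cL$ of sets is \emph{laminar} if any two of its members are nested or disjoint. For $S\in\cL$, let $\depth(S)$ be the number of members of $\cL$ that contain $S$, counting $S$ itself. The depth of $\cL$ is the largest depth of a member.

To state the cost bound we need one more definition. An \emph{entry} of $S$ is the head of an arc of $\delta^-(S)$ in the support of $x$. An \emph{exit} of $S$ is the tail of an arc of $\delta^+(S)$ in the support of $x$. A \emph{pass} through $S$ is a walk in the support of $x$ that stays inside $S$, starts at an entry and ends at an exit. A \emph{visit} of a walk to a set is a maximal subwalk inside that set. A pass through $S$ is \emph{simple} if it visits each member of $\cL$ contained in $S$ at most once. We will see that a simple pass joins every entry to every exit. Given weights $y:\cL\to\R_+$, the \emph{length} of a simple pass through $S$ is the total weight of the members $S'\subsetneq S$ that it meets. The \emph{diameter} $\Delta(S)$ is the maximum, over all entries $a$ and exits $b$, of the least length of a simple pass from $a$ to $b$.

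\begin{theorem}[Main]\label{thm:main}
Let $x$ be feasible for \eqref{eq:hk}, let $\cL$ be a laminar family of tight sets, and let $y:\cL\to\R_+$. There is a tour in the support of $x$ such that the number $N(S)$ of times it enters $S$ satisfies
\[
N(S)\le \depth(S)+1\quad\text{for all }S\in\cL,
\qquad\text{and}\qquad
\sum_{S\in\cL} y_S\,N(S)\le 2\sum_{S\in\cL}y_S+\sum_{S\in\cL}\Delta(S).
\]
\end{theorem}

The bound for sets of depth one cannot be lowered. Replace each edge of the Petersen graph by two opposite arcs and let $x\equiv 1/3$. Then $x$ is feasible and every vertex is tight, but every tour enters some vertex twice.

The consequence for the integrality gap is immediate.

\begin{corollary}\label{cor:gap}
Suppose an ATSP instance with arbitrary nonnegative costs has an optimal dual solution $y$ supported on a laminar family $\cL$ of depth $d$. Then it has a tour of cost at most
\[
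2\cdot\LP+\sum_{S\in\cL}\Delta(S)\;\le\;(d+1)\cdot\LP .
\]
\end{corollary}
\begin{proof}
Let $x$ be optimal. We may assume that $y_S>0$ for all $S\in\cL$. By Lemma~\ref{lem:dual}, the members of $\cL$ are tight, $\LP=\sum_S y_S$, and a closed walk in the support of $x$ costs exactly $\sum_S y_S N(S)$. Theorem~\ref{thm:main} gives the first bound. For the second,
\[
\sum_{S\in\cL}\Delta(S)\le\sum_{S\in\cL}\ \sum_{S'\in\cL:\,S'\subsetneq S}y_{S'}=\sum_{S'\in\cL}(\depth(S')-1)\,y_{S'}\le (d-1)\cdot\LP. \qedhere
\]
\end{proof}

In particular the gap is at most $2+\epsilon$, at any depth, when the diameters add up to at most $\epsilon\cdot\LP$. This falls short of the conjecture, since $\sum_S\Delta(S)$ can be much larger than $\LP$. Section~\ref{sec:discussion} explains where the loss comes from.

\subsection{Spanning Walks with Prescribed Ends}
Once a tour has been chosen outside a set $S$, the places where it enters and leaves $S$ are fixed, and they may be arcs on which $x$ is tiny. We therefore need spanning walks whose ends are dictated to us. The following theorem provides them. It does not mention the linear program.

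A \emph{source component} of a digraph is a strongly connected component that no arc enters. Fix a root $a\in V$. For $W\subseteq V$, let $q(W)$ be the number of source components of $D-W$ that do not contain $a$, and let
\[
\partial W=\{v\in W:\ v\text{ has an in-neighbor outside }W\}.
\]
For a vector $z$ indexed by $V$ we write $z(W)=\sum_{v\in W}z(v)$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{theorem}\label{thm:walks}
Let $D=(V,A)$ be a digraph in which every vertex is reachable from $a$. Let $\kappa,\sigma,\tau\in\Z_+^V$ with $\sigma(V)=\tau(V)=k$ and $\sigma(a)\ge1$. Suppose that for every nonempty $W\subseteq V$,
\begin{equation}\label{eq:hall}
q(W)+\tau(W)\le \kappa(\partial W)+\sigma(W)+[a\notin W].
\end{equation}
Then there are $k$ walks that together visit every vertex, such that $\sigma(v)$ of them start at $v$, $\tau(v)$ of them end at $v$, and in total they enter $v$ at most $\kappa(v)+[v\ne a]$ times.
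\end{theorem}

We use Theorem~\ref{thm:walks} in Section~\ref{sec:main} to prove the main theorem. Here we record a direct application. In the $k$-person path problem we are given terminals $s\neq t$, and we look for $k$ walks from $s$ to $t$ that together visit every vertex. Its natural relaxation asks for a nonnegative $s$--$t$ flow $x$ of value $k$ such that $x(\delta^-(S))\ge1$ for every nonempty $S\subseteq V\setminus\{s\}$. The \emph{throughput} of a vertex is $x(v)=x(\delta^-(v))+k[v=s]$. In the node-weighted version, each occurrence of $v$ on a walk costs $w(v)\ge 0$, and the relaxation minimizes $\sum_v w(v)x(v)$.

\begin{corollary}\label{cor:paths}
For every feasible $x$ there is a solution in which each vertex $v$ occurs at most $\lceil x(v)\rceil+1$ times. Hence, for every $k$, the node-weighted $k$-person path problem has integrality gap at most $3$. The gap is at most $2$ if some optimal solution has integral throughputs.
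\end{corollary}
\begin{proof}
Let $D$ be the support of $x$ and let $a=s$. Put $\sigma=k\mathbf 1_s$, $\tau=k\mathbf 1_t$ and $\kappa(v)=\lceil x(\delta^-(v))\rceil$. Every vertex is reachable from $s$. Each component counted by $q(W)$ receives at least one unit of flow, all of it from $W$. Every arc entering $W$ has its head in $\partial W$. Therefore
\[
q(W)\le x(\delta^+(W))=x(\delta^-(W))+\sigma(W)-\tau(W)\le\kappa(\partial W)+\sigma(W)-\tau(W),
\]
and Theorem~\ref{thm:walks} applies. A vertex $v$ occurs at most $\sigma(v)+\kappa(v)+1=\lceil x(v)\rceil+1$ times. Since $x(v)\ge1$, this is at most $3x(v)$, and it is at most $2x(v)$ when $x(v)$ is an integer.
\end{proof}

\subsection{Thin Trees and Degree-Bounded Arborescences}
Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS17} build a tour in two steps. They choose a spanning tree, and then they add a flow that cancels its imbalance. The flow is cheap if the tree is \emph{thin}, that is, if it is sparse in every cut. Anari and Oveis Gharan \cite{AO15a,AO15b} used interlacing polynomials to find trees that are thin up to a factor $\mathrm{poly}\log\log n$. A recent manuscript of OpenAI \cite{Ope26} removes this factor, at the price of a large unspecified constant.

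We also use a tree together with a flow, but we ask less of the tree. In an arborescence every vertex other than the root has in-degree one, so the imbalance depends only on the out-degrees. The condition that the imbalance can be routed is then a matroid constraint, and it can be enforced with no loss.

Bansal, Khandekar and Nagarajan \cite{BKN09} used iterative relaxation to find arborescences that exceed given out-degree bounds by an additive constant. We need constraints on the total out-degree of sets of vertices, and we handle them by a different method. Node-weighted ATSP was first approximated within a constant by Svensson \cite{Sve15}. K\"ohne, Traub and Vygen \cite{KTV20} showed that the path relaxation has constant gap.

\subsection{Proof Overview}
The proof has three ingredients.

The first is a bound on the connectivity of a simplicial complex. Its faces are the arc sets whose deletion leaves every vertex reachable from the root. Suppose that only arcs with tails in $W$ may be deleted, and explore the digraph from the root. Such an arc matters only if it leads to a new vertex of $W$ or to a new source component of $D-W$. The first vertex of $W$ is reached for free, so this happens at most $|W|-1+q(W)$ times. In Section~\ref{sec:complex} we turn this count into a lower bound on connectivity. The argument is in the spirit of the decision-tree proofs of Forman \cite{For00} and the link-deletion recursion of Meshulam \cite{Mes03}.

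The second ingredient is the theorem of Aharoni and Berger \cite{AB06} on the intersection of a matroid and a complex. Condition \eqref{eq:hall} says that the count above never exceeds the rank in the matroid of routable out-degrees. We obtain an arborescence whose imbalance can be routed.

The third is an integrality argument. When the ends of a pass are chosen adversarially, the fractional solution seems to miss \eqref{eq:hall} by one unit. The deficit is in fact strictly less than one whenever the exit lies in the support of $x$, so it disappears. Thus one arbitrary pass through a tight set can always be made spanning. Any second pass is routed separately, and it accounts for the term $\Delta(S)$.

\section{Preliminaries}
Digraphs have no loops, but they may have parallel arcs. For $W\subseteq V$ we write $A(W)$ for the set of arcs whose tail is in $W$.

\subsection{Laminar Duals}
The dual of \eqref{eq:hk} maximizes $\sum_S y_S$ over $y\ge0$ and $\pi\in\R^V$, subject to
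\[
\pi(v)-\pi(u)+\sum_{S:\,(u,v)\in\delta^-(S)}y_S\le c(u,v)\qquad\text{for all }(u,v)\in A.
\]
It always has an optimal solution in which $y$ has laminar support \cite{STV20}.

\begin{lemma}\label{lem:dual}
Let $x$ and $(y,\pi)$ be optimal. Every set $S$ with $y_S>0$ is tight. A closed walk in the support of $x$ that enters each $S$ exactly $N(S)$ times costs $\sum_S y_SN(S)$.
\end{lemma}
\begin{proof}
The first claim is complementary slackness. For the same reason the dual constraint is an equality on the support of $x$. The terms $\pi(v)-\pi(u)$ cancel along a closed walk.
\end{proof}

\subsection{Complexes and Matroids}
For a simplicial complex $\cK$, let $\eta(\cK)$ be the largest $j$ such that $\cK$ is $(j-2)$-connected. Thus $\eta(\{\emptyset\})=0$, and $\eta(\cK)=\infty$ if $\cK$ is a cone. We write $\cK[S]$ for the faces contained in $S$ and $\cK-e$ for the faces avoiding $e$. The link of a vertex $e$ is $\lk(e)=\{X\in\cK-e: X+e\in\cK\}$.

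A complex is the union of $\cK-e$ and the star of $e$. The star is a cone, and the two parts meet in $\lk(e)$. The gluing lemma \cite[Lemma~10.3]{Bjo95} therefore gives the following.

\begin{lemma}\label{lem:glue}
If $e$ is a vertex of $\cK$, then $\eta(\cK)\ge\min\{\eta(\cK-e),\ \eta(\lk(e))+1\}$.
\end{lemma}

\begin{theorem}[Aharoni and Berger \cite{AB06}]\label{thm:ab}
Let $M$ be a matroid on $E$ with rank function $r$, and let $\cK$ be a complex with vertex set $E$. If $\eta(\cK[S])\ge r(E)-r(E\setminus S)$ for every $S\subseteq E$, then some base of $M$ is a face of $\cK$.
\end{theorem}

In the dual matroid, the quantity $r(E)-r(E\setminus S)$ becomes $|S|-r(S)$. We use the theorem in that form.

\begin{corollary}\label{cor:ab}
If $\eta(\cK[S])\ge |S|-r(S)$ for every $S\subseteq E$, then $M$ has a base $B$ with $E\setminus B\in\cK$.
\end{corollary}

Our matroid comes from a standard construction of Edmonds \cite{Edm70}.

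\begin{lemma}\label{lem:matroid}
Let $g:2^V\to\Z_+$ be submodular with $g(\emptyset)=0$. The arc sets $B$ that satisfy $|B\cap A(W)|\le g(W)$ for all $W\subseteq V$ are the independent sets of a matroid on $A$. Its rank function is
\[
r(S)=\min_{W\subseteq V}\ \big(g(W)+|S\setminus A(W)|\big).
\]
\end{lemma}

\section{The Reachability Complex}\label{sec:complex}
Fix the root $a$. Call an arc set \emph{spanning} if every vertex is reachable from $a$ using its arcs.

\begin{definition}
Let $F$ and $S$ be disjoint arc sets such that $F\cup S$ is spanning. Define
\[
\cK(F,S)=\{X\subseteq S:\ F\cup (S\setminus X)\text{ is spanning}\}.
\]
\end{definition}

Let $\cK=\cK(F,S)$ and $e\in S$. Then $\cK-e=\cK(F+e,S-e)$. If $e$ is a vertex of $\cK$, then $\lk(e)=\cK(F,S-e)$. If it is not, then $\cK=\cK-e$.

\begin{lemma}\label{lem:targets}
Let $I\subseteq V$ contain the tail of every arc of $S$. Suppose that every vertex is reachable from $I\cup\{a\}$ using arcs of $F$. Let $m$ be the number of vertices of $I$ that are not reachable from $a$ using arcs of $F$. Then
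\[
\eta(\cK(F,S))\ge|S|-m .
\]
\end{lemma}
\begin{proof}
We use induction on $|S|$. The case $S=\emptyset$ is trivial. Let $\cK=\cK(F,S)$, and let $R$ be the set of vertices reachable from $a$ using $F$. If $R=V$, then $\cK$ is a full simplex and we are done. Otherwise some arc $e\in S$ leaves $R$. Let $R'$ be the set of vertices reachable from $a$ using $F+e$.

Suppose first that $R'\cap I\subseteq R$. We claim that $\cK$ is a cone with apex $e$. Take $X\in\cK$ with $e\notin X$, and let $R''\supseteq R$ be the set reachable from $a$ using $F\cup(S\setminus (X+e))$. No arc of $F\cup(S\setminus X)$ leaves $R'\cup R''$, for three reasons:
\begin{itemize}
\item no arc of $F$ leaves $R'$ or $R''$;
\item the head of $e$ is in $R'$;
\item any other arc of $S\setminus X$ has its tail in $I$, and $I\cap R'\subseteq R''$.
\end{itemize}
Since $X\in\cK$, it follows that $R'\cup R''=V$. Hence $I\cup\{a\}\subseteq R''$. As no arc of $F$ leaves $R''$, the hypothesis on $I$ gives $R''=V$. So $X+e\in\cK$, and the claim follows.

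Suppose next that $R'\setminus R$ contains a vertex of $I$. The hypotheses hold for $(F+e,S-e)$, and there $m$ is smaller by at least one. By induction,
\[
\eta(\cK-e)\ge(|S|-1)-(m-1)=|S|-m .
\]
If $e$ is not a vertex of $\cK$, this finishes the proof. If it is, the hypotheses hold for $(F,S-e)$ with the same $m$. Then $\eta(\lk(e))\ge|S|-1-m$, and Lemma~\ref{lem:glue} applies.
\end{proof}

Next we allow $S$ to contain arcs whose tails lie outside the set of interest.

\begin{lemma}\label{lem:mixed}
Let $W\subseteq V$ be nonempty and let $J\subseteq V$. Suppose that every vertex is reachable from $W\cup J\cup\{a\}$ using arcs of $F\cup(S\setminus A(W))$. Then
\[
\eta(\cK(F,S))\ge|S\cap A(W)|-\big(|W|-1+|J|\big).
\]
\end{lemma}
\begin{proof}
We use induction on $|S\setminus A(W)|$. Suppose that $S\subseteq A(W)$. Take a path from $a$ to $W$ in $F\cup S$ and stop it at its first vertex in $W$. Its arcs have tails outside $W$, so they lie in $F$. Hence some vertex of $W$ is reachable from $a$ using $F$. Lemma~\ref{lem:targets} applies with $I=W\cup J$ and $m\le|W|-1+|J|$.

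Otherwise pick $e\in S\setminus A(W)$. The hypothesis holds for $(F+e,S-e)$ with the same $J$, so $\eta(\cK-e)$ satisfies the claimed bound. If $e$ is a vertex of $\cK$, then the hypothesis holds for $(F,S-e)$ once we add the head of $e$ to $J$. So $\eta(\lk(e))+1$ also satisfies the claimed bound. Lemma~\ref{lem:glue} completes the induction.
\end{proof}

\begin{theorem}\label{thm:connectivity}
Suppose that $A$ is spanning, and let $\cK=\cK(\emptyset,A)$. For every $S\subseteq A$ and every nonempty $W\subseteq V$,
\[
\eta(\cK[S])\ge|S\cap A(W)|-\big(|W|-1+q(W)\big).
\]
\end{theorem}
\begin{proof}
We have $\cK[S]=\cK(A\setminus S,S)$. Let $J$ consist of one vertex from each source component of $D-W$ that does not contain $a$. Every vertex outside $W$ is reachable from $J\cup\{a\}$ within $D-W$, and no arc of $D-W$ lies in $A(W)$. Now apply Lemma~\ref{lem:mixed}.
\end{proof}

\section{From Arborescences to Tours}\label{sec:main}

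\begin{proofof}{Theorem~\ref{thm:walks}}
Replace every arc by two parallel copies. This changes neither the hypothesis nor the conclusion, and it makes every arc a vertex of $\cK=\cK(\emptyset,A)$. Define
\[
\beta(v)=[v\ne a]+\sigma(v)-\tau(v),\qquad g(W)=\beta(W)+\kappa(\partial W).
\]
For each $v$, the function $W\mapsto[v\in\partial W]$ is submodular. Indeed, it equals $\max_u\,[v\in W,\ u\notin W]$ over the in-neighbors $u$ of $v$, which is the cut function of a directed hyperedge. So $g$ is submodular. Also $g(\emptyset)=0$ and $g(V)=|V|-1$. For nonempty $W$, condition \eqref{eq:hall} can be rewritten as
\begin{equation}\label{eq:count}
|W|-1+q(W)\le g(W).
\end{equation}
In particular $g\ge0$. Let $M$ be the matroid of Lemma~\ref{lem:matroid}.

Fix $S\subseteq A$, and let $W$ attain the minimum in the formula for $r(S)$. Then
\[
|S|-r(S)=|S\cap A(W)|-g(W).
\]
If $W=\emptyset$, this is zero. Otherwise it is at most $\eta(\cK[S])$, by Theorem~\ref{thm:connectivity} and \eqref{eq:count}. By Corollary~\ref{cor:ab}, some base of $M$ is spanning. It contains a spanning arborescence $T$ rooted at $a$.

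Let $t(v)$ be the out-degree of $v$ in $T$, and put $h=t-\beta$. Since $T$ is independent in $M$,
\begin{equation}\label{eq:gale}
h(W)\le\kappa(\partial W)\quad\text{for all }W\subseteq V,\qquad\text{and}\qquad h(V)=0 .
\end{equation}
We now route the demands $h$. Split each vertex $v$ into nodes $v^-$ and $v^+$, joined by an arc $(v^-,v^+)$ of capacity $\kappa(v)$. Replace each arc $(u,v)$ by an arc $(u^+,v^-)$ of infinite capacity. Place the demand $h(v)$ at $v^+$.

Consider a set $Y$ of nodes that no infinite arc enters, and let $W=\{v:v^+\in Y\}$. If $v\in\partial W$, then $v^-\notin Y$. So the capacity entering $Y$ is at least $\kappa(\partial W)$. By \eqref{eq:gale}, this is at least the demand of $Y$. The max-flow min-cut theorem now gives $f\in\Z_+^A$ with
\[
f(\delta^-(v))-f(\delta^+(v))=h(v),\qquad f(\delta^-(v))\le\kappa(v)\qquad\text{for all }v .
\]

The multigraph $T+f$ is connected and contains every vertex. The in-degree of $v$ in it is at most $[v\neq a]+\kappa(v)$. Its out-degree minus its in-degree at $v$ is
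\[
t(v)-[v\ne a]-h(v)=\sigma(v)-\tau(v).
\]
Add a new vertex $z$, with $\sigma(v)$ arcs from $z$ to $v$ and $\tau(v)$ arcs from $v$ to $z$ for each $v$. The result is connected and Eulerian. Cutting an Euler tour at $z$ yields the $k$ walks.
\end{proofof}

For the rest of the section, fix $x$, $\cL$ and $y$ as in Theorem~\ref{thm:main}, and delete all arcs outside the support of $x$. We may assume that $|V|\ge2$.

Let $S\in\cL\cup\{V\}$ with $|S|\ge2$. The \emph{blocks} of $S$ are the maximal members of $\cL$ properly contained in $S$, together with the single vertices of $S$ that lie in none of them. Let $D_S$ be the digraph obtained from $D[S]$ by contracting each block and deleting loops. It has at least two nodes. Give each block $B$ the capacity $\kappa(B)=\lceil x(\delta^-(B))\rceil$. Note that $\kappa(B)=1$ if $B\in\cL$.

\begin{lemma}\label{lem:level}
Let $S\in\cL$ with $|S|\ge2$, and let $a$ be an entry and $b$ an exit of $S$. Let $\bar a$ and $\bar b$ be the blocks containing them.
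\begin{enumerate}
\item[(i)] Every node of $D_S$ is reachable from $\bar a$.
\item[(ii)] There is a walk from $\bar a$ to $\bar b$ in $D_S$ on which every block occurs, and on which each block that belongs to $\cL$ occurs at most twice.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $W$ of blocks, let $\alpha(W)$ be the flow that enters $W$ from outside $S$, and let $\omega(W)$ be the flow that leaves $W$ for the outside of $S$. Let $x^-(W)$ and $x^+(W)$ be the flow on the arcs of $D_S$ entering and leaving $W$. Since $S$ is tight, $\alpha$ and $\omega$ each have total mass one. For nonempty $W$,
\begin{equation}\label{eq:level}
x^-(W)+\alpha(W)=x^+(W)+\omega(W)\ge1 .
\end{equation}
Moreover $\alpha(\bar a)>0$ and $\omega(\bar b)>0$.

For (i), let $W$ be the set of blocks not reachable from $\bar a$. Then $x^-(W)=0$ and $\alpha(W)<1$. By \eqref{eq:level}, $W$ is empty.

For (ii), we apply Theorem~\ref{thm:walks} to $D_S$ with root $\bar a$, $\sigma=\mathbf 1_{\bar a}$ and $\tau=\mathbf 1_{\bar b}$. Here $\sigma(W)+[\bar a\notin W]=1$, so condition \eqref{eq:hall} reads
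\[
q(W)+[\bar b\in W]\le\kappa(\partial W)+1 .
\]
Each source component of $D_S-W$ receives at least one unit of flow, and that flow comes from $W$ or from outside $S$. Using \eqref{eq:level},
\[
q(W)\le x^+(W)+1-\alpha(W)=x^-(W)+1-\omega(W)\le\kappa(\partial W)+1-\omega(W).
\]
If $\bar b\notin W$, this is what we need. If $\bar b\in W$, then $\omega(W)>0$. Since $q(W)$ and $\kappa(\partial W)$ are integers, we get $q(W)\le\kappa(\partial W)$, which is again what we need.

The resulting walk starts at $\bar a$ and enters each block $B$ at most $\kappa(B)+[B\ne\bar a]$ times. So $B$ occurs on it at most $\kappa(B)+1$ times.
\end{proof}

We now expand walks on blocks into walks on vertices. Consider a walk from $\bar a$ to $\bar b$ in $D_S$, and an occurrence of a block $B\in\cL$ on it. This occurrence determines an entry of $B$, namely the head of the preceding arc, or $a$ if there is no preceding arc. Likewise it determines an exit of $B$. Replacing every such occurrence by a pass through $B$ between this entry and this exit gives a pass through $S$ from $a$ to $b$.

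For $S'\subseteq S$ in $\cL$, let $j(S',S)=\depth(S')-\depth(S)$.

\begin{lemma}\label{lem:passes}
Let $S\in\cL$, and let $a$ be an entry and $b$ an exit of $S$.
\begin{enumerate}
\item[(i)] There is a simple pass through $S$ from $a$ to $b$.
\item[(ii)] There is a pass through $S$ from $a$ to $b$ that contains every vertex of $S$ and has the following properties. The number $n(S')$ of its visits to a member $S'\subsetneq S$ of $\cL$ is at most $j(S',S)+1$. Also, with sums over members of $\cL$,
\[
\sum_{S'\subsetneq S}y_{S'}\,n(S')\le\sum_{S'\subsetneq S}\big(2y_{S'}+\Delta(S')\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $|S|=1$, the walk with no arcs works for both parts.

For (i), take a path from $\bar a$ to $\bar b$ in $D_S$, which exists by Lemma~\ref{lem:level}(i). Expand each block of $\cL$ on it by a simple pass.

For (ii), take the walk of Lemma~\ref{lem:level}(ii). Let $B\in\cL$ be a block. Expand its first occurrence by the pass that (ii) provides for $B$. Expand its second occurrence, if there is one, by a simple pass of length at most $\Delta(B)$. The resulting pass contains every vertex of $S$.

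The block $B$ is visited at most $2=j(B,S)+1$ times. A member $S'\subsetneq B$ is visited at most
\[
\big(j(S',B)+1\big)+1=j(S',S)+1
\]
times. The visits to $B$ and to its subsets have total weight at most
\[
2y_B+\Delta(B)+\sum_{S'\subsetneq B}\big(2y_{S'}+\Delta(S')\big).
\]
Summing over the blocks proves the lemma.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
The digraph $D_V$ is strongly connected. Choose any block $\bar a$ as its root, and let $\sigma=\tau=\mathbf 1_{\bar a}$. Since $x$ is a feasible circulation, every nonempty set $W$ of blocks satisfies
\[
q(W)\le x(\delta^+(W))=x(\delta^-(W))\le\kappa(\partial W).
\]
So Theorem~\ref{thm:walks} gives a closed walk in $D_V$ that enters every block, and that enters each block belonging to $\cL$ at most twice.

Let $B\in\cL$ be a block. Each time the closed walk enters $B$, it determines an entry and an exit of $B$. Expand one of these occurrences by the pass of Lemma~\ref{lem:passes}(ii). Expand the other, if there is one, by a simple pass of length at most $\Delta(B)$. The result is a tour in the support of $x$.

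This tour enters $B$ at most $2=\depth(B)+1$ times. It enters a member $S'\subsetneq B$ at most $j(S',B)+2=\depth(S')+1$ times. Finally,
\[
\sum_{S'\subseteq B}y_{S'}N(S')\le\sum_{S'\subseteq B}\big(2y_{S'}+\Delta(S')\big).
\]
Summing over the maximal members $B$ of $\cL$ completes the proof.
\end{proofof}

\section{Discussion}\label{sec:discussion}
All of the loss beyond the factor $2$ comes from the second pass through a dual set. If the ends of both passes are dictated, this loss cannot be avoided. Let $S$ be a directed cycle on $n\ge3$ vertices, with $x=1-1/n$ on its arcs and with entering and leaving flow $1/n$ at each vertex. Suppose that two passes both start at vertex $1$ and end at vertex $n-1$. To include vertex $n$, the tour must go around the cycle once more. Then $n-1$ of the vertices are visited three times. A proof of the conjectured bound along these lines would have to choose the passes through $S$ with the inside of $S$ in view. A version of Theorem~\ref{thm:walks} that accounts for arc costs would be a natural way to do this.

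Like the theorem of \cite{AO15a}, our argument only proves existence, because Theorem~\ref{thm:ab} rests on Sperner's lemma. We do not know how to find the walks of Theorem~\ref{thm:walks} in polynomial time. Such an algorithm would turn Corollaries~\ref{cor:gap} and~\ref{cor:paths} into approximation algorithms with the same ratios.

\begin{thebibliography}{AGMOS17}

\bibitem[AB06]{AB06}
R.~Aharoni and E.~Berger.
The intersection of a matroid and a simplicial complex.
\emph{Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.

\bibitem[AGMOS17]{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\emph{Oper. Res.}, 65(4):1043--1061, 2017.

\bibitem[AO15a]{AO15a}
N.~Anari and S.~Oveis Gharan.
The Kadison--Singer problem for strongly Rayleigh measures and applications to asymmetric TSP.
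arXiv preprint, December 2014.

\bibitem[AO15b]{AO15b}
N.~Anari and S.~Oveis Gharan.
Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP.
In \emph{FOCS}, pages 20--39, 2015.

\bibitem[Bj\"o95]{Bjo95}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem[BKN09]{BKN09}
N.~Bansal, R.~Khandekar, and V.~Nagarajan.
Additive guarantees for degree-bounded directed network design.
\emph{SIAM J. Comput.}, 39(4):1413--1431, 2009.

\bibitem[CGK06]{CGK06}
M.~Charikar, M.~X. Goemans, and H.~Karloff.
On the integrality ratio for the asymmetric traveling salesman problem.
\emph{Math. Oper. Res.}, 31(2):245--252, 2006.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[For00]{For00}
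R.~Forman.
Morse theory and evasiveness.
\emph{Combinatorica}, 20(4):489--504, 2000.

\bibitem[KTV20]{KTV20}
A.~K\"ohne, V.~Traub, and J.~Vygen.
The asymmetric traveling salesman path LP has constant integrality ratio.
\emph{Math. Program.}, 183:379--395, 2020.

\bibitem[Mes03]{Mes03}
R.~Meshulam.
Domination numbers and homology.
\emph{J. Combin. Theory Ser. A}, 102(2):321--330, 2003.

\bibitem[Ope26]{Ope26}
OpenAI.
The strong thin tree conjecture.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[STV20]{STV20}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh.
A constant-factor approximation algorithm for the asymmetric traveling salesman problem.
\emph{J. ACM}, 67(6), 2020.

\bibitem[Sve15]{Sve15}
O.~Svensson.
Approximating ATSP by relaxing connectivity.
In \emph{FOCS}, pages 1--19, 2015.

\bibitem[TV22]{TV22}
V.~Traub and J.~Vygen.
An improved approximation algorithm for the asymmetric traveling salesman problem.
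\emph{SIAM J. Comput.}, 51(1):139--173, 2022.

\bibitem[Vyg26]{Vyg26}
J.~Vygen.
Better approximation guarantee for asymmetric TSP.
arXiv:2603.14334, 2026.

\end{thebibliography}

\end{document}
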